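\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\RE}{\operatorname{Re}}

\begin{document}
\title[Localization of the basic index]{A short proof of the localization formula for basic Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Prokhorenkov and Richardson that computes the basic index of a Dirac operator on a Riemannian foliation from the critical leaf closures of a perturbation. A single compactness argument replaces the eigenvalue asymptotics, and no $K$-theory is used.
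\end{abstract}

\maketitle

\section{Introduction}

On a closed Riemannian manifold, the operator $d+d^{\ast}$ from even to odd forms has index equal to the Euler characteristic. Witten \cite{Wit} observed that adding a large multiple of $df\wedge+\,df\lrcorner$ leaves this index unchanged but drives the low eigenforms toward the critical points of the Morse function $f$, where harmonic oscillators describe them. Prokhorenkov and Richardson developed this idea for general Dirac operators \cite{PR1}, for group actions \cite{PR2}, and for Riemannian foliations \cite{PR}. The main theorem of \cite{PR} states that, for a basic Dirac operator $D_b$ with a proper perturbation $Z$,
\begin{equation}\label{introFormula}
\ind_b(D_b)=\sum_{\ell}\left(\dim\Big[\bigcap_j\bigoplus_{\lambda<0}E_\lambda(L_j^+)\Big]^{H}-\dim\Big[\bigcap_j\bigoplus_{\lambda<0}E_\lambda(L_j^-)\Big]^{H}\right).
\end{equation}
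The sum runs over the leaf closures $\ell$ on which $Z$ vanishes, $H$ is a compact isotropy group attached to $\ell$, and $E_\lambda$ denotes an eigenspace. The commuting matrices $L_j$ are read off from a Clifford form of $Z$ at $\ell$, a normal form for its linearization.

Our aim is a simpler proof of this theorem (Theorem \ref{Main}). The original argument transfers the algebra of basic differential operators to the basic manifold and then to a slice. It extends Shubin's semiclassical eigenvalue estimates \cite{Shu} to that setting, and it obtains Clifford forms from equivariant $K$-theory. We never compare eigenvalues. Instead, we border the perturbed operator by the kernel of the first order model operator $K$. The resulting operator has index $\ind_b(D_b)-\ind K$. If it had a kernel for arbitrarily large values of the parameter, rescaling would produce a nonzero solution of
\[
Kf+v=0,\qquad v\in\ker K,\qquad f\perp\ker K,
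\]
which is impossible because $K$ is self-adjoint. Formula (\ref{introFormula}) then follows by solving $Kf=0$.

One point in the statement needs care. Proposition 4.11 of \cite{PR} asserts that every proper perturbation has a Clifford form, but its proof presupposes that $Z$ anticommutes with Clifford multiplication normal to $\ell$. Without some such condition the assertion is false (Example \ref{sphereExample}). We therefore prove three things. The index localizes for \emph{every} proper perturbation. The local term is the one in (\ref{introFormula}) for \emph{every} Clifford form. Finally, a Clifford form exists whenever the linearization of $Z$ satisfies the anticommutation condition. Thus we obtain (\ref{introFormula}) in all cases in which its right side is defined, and a valid formula in the remaining cases.

Witten's method was applied to basic forms in \cite{AL} and \cite{BPR}. Other localization theorems, proved by splicing and by transversally elliptic $K$-theory, can be found in \cite{Mar} and \cite{LLSS}, and Mohsen \cite{Moh} treats the rescaling limit by means of groupoids. The devices used here are known ones. First order model operators and the homotopy invariance of their indices appear in \cite{PR1}, and the Gaussian calculation in Lemma \ref{Gaussian} is that of \cite{PR1,PR}. A bordered operator of our kind is called a Grushin problem; see \cite{SZ}. Our construction of Clifford forms is Atiyah's rotation trick \cite{At1}, applied to the Bott--Dirac operator (see \cite{HKT}) and truncated to finite dimensions.

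Section \ref{prelimSection} fixes the notation and lists the results that we quote. Section \ref{sliceSection} describes basic sections near a leaf closure. Section \ref{locSection} contains the localization argument, the treatment of Clifford forms, and the main theorem. In Section \ref{exSection} we compute the local terms for perturbations that have no Clifford form.

\section{Basic Dirac operators and their perturbations}\label{prelimSection}

\subsection{Preliminaries and conventions}

Let $M$ be a closed, connected manifold with a Riemannian foliation $\mathcal F$ of codimension $q$ and a bundle-like metric. The normal bundle $Q=(T\mathcal F)^\perp$ carries the transverse Levi-Civita connection. Let $E=E^+\oplus E^-$ be a graded Hermitian bundle on which $Q$ acts by odd, skew-Hermitian maps $c(v)$ with $c(v)^2=-|v|^2$. Let $\nabla$ be a connection on $E$ that is compatible with these structures and \textbf{basic}, meaning that $i_X\nabla^2=0$ for $X\in T\mathcal F$. A section or endomorphism of $E$ is \textbf{basic} if it is parallel along the leaves. On the space $\Gamma_b(M,E)$ of smooth basic sections acts the \textbf{basic Dirac operator}
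\[
D_b=\sum_{i=1}^q c(e_i)\nabla_{e_i}-\tfrac12c(\kappa_b),
\]
where $(e_i)$ is a local orthonormal frame of $Q$ and $\kappa_b$ is the basic part of the mean curvature form. Let $L^2_b$ be the $L^2$ closure of $\Gamma_b(M,E)$.

Besides Rellich's lemma and the interior elliptic estimate, we quote three standard facts.

\begin{enumerate}
\item[(A)] The operator $D_b$ is essentially self-adjoint in $L^2_b$. Its closure, also written $D_b$, has compact resolvent and smooth eigensections (\cite{EK}; see also \cite{BKR}).
\item[(B)] The leaf closures of a transversally parallelizable foliation of a closed, connected manifold are the fibers of a smooth fiber bundle, and foliate vector fields descend to its base (\cite[Chapter 4]{Mo}).
\item[(C)] If a compact Lie group $G$ acts smoothly on a manifold, the orbit of a point with isotropy group $H$ has a neighborhood $B\times_HG$, where $B$ is an equivariantly embedded ball in the normal space to the orbit (the slice theorem, \cite[Chapter VI]{Br}).
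\end{enumerate}

For an odd self-adjoint operator $T$ with compact resolvent, we write
\[
\ind T=\dim(\ker T)^+-\dim(\ker T)^-.
\]
This is the Fredholm index of the part of $T$ that maps even vectors to odd vectors, so bounded, odd, self-adjoint perturbations do not change it. For $T=D_b$ it is the \textbf{basic index} $\ind_b(D_b)$. The letters $C$ and $\delta$ denote positive constants that may change from line to line.

\subsection{Proper perturbations}

Let $Z$ be a smooth, odd, Hermitian, basic endomorphism of $E$. A leaf closure on which $Z$ vanishes is called \textbf{critical}.

\begin{definition}[{\cite[Sections 2.3 and 4.1]{PR}}]
The map $Z$ is a \textbf{proper perturbation} of $D_b$ if
\begin{enumerate}
\item $D_bZ+ZD_b$ is bounded on $\Gamma_b(M,E)$ in the $L^2$ norm, and
\item $Z$ is invertible off the critical leaf closures, and near each critical $\ell$ we have $|Z(x)v|\geq\delta\,d(x,\ell)\,|v|$ for all $v\in E_x$.
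\end{enumerate}
\end{definition}

From now on $Z$ is proper. By (2) and compactness, there are finitely many critical leaf closures. For $t>0$ put
\[
D_t=t^{-1}D_b+tZ.
\]
By (1), $|2\RE\langle D_bu,Zu\rangle|\leq C\|u\|^2$ on $\Gamma_b(M,E)$, and hence on the domain of $D_b$. Expanding $\|D_tu\|^2$ gives the only global estimate that we need:
\begin{equation}\label{global}
t^2\|Zu\|^2\leq\|D_tu\|^2+C\|u\|^2.
\end{equation}

\section{Basic sections and compact group actions}\label{sliceSection}

Let $\pi:P\to M$ be the principal bundle of triples of orthonormal frames of $Q$, $E^+$ and $E^-$, and let $G$ be its compact structure group. Let $\omega$ be the connection form and $\vartheta$ the $\mathbb R^q$-valued solder form. The kernel of $(\vartheta,\omega)$ is the horizontal lift of $T\mathcal F$. The torsion vanishes and the curvature is annihilated by $T\mathcal F$, so the structure equations give $i_Xd\vartheta=0$ and $i_Xd\omega=0$ for $X$ in this kernel. The kernel therefore defines a foliation of $P$, and $(\vartheta,\omega)$ is a transverse parallelism for it.

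By (B), applied to each component of $P$, the closures of the lifted leaves are the fibers of a $G$-equivariant bundle $\varpi:P\to W$. Since $\pi$ maps leaf closures onto leaf closures, the leaf closures of $\mathcal F$ correspond to the $G$-orbits in $W$. A section of $E$, viewed as an equivariant function on $P$, is basic exactly when it is constant on the lifted leaves, that is, when it descends to $W$. The same holds for tensors built from $Q$ and $E$.

Fix a critical leaf closure $\ell$, a point $\bar x\in\ell$, and a frame $p$ over $\bar x$. Let $H\subset G$ be the isotropy group of $w=\varpi(p)$. Through $p$, it acts on $Q_{\bar x}$ and on $V=E_{\bar x}$. Let $N=(T_{\bar x}\ell)^\perp$, with orthonormal basis $e_1,\dots,e_m$ and coordinates $y_1,\dots,y_m$. Put
\[
c_j=c(e_j),\qquad \zeta_\ell(y)=\sum_jy_j\,(\nabla_{e_j}Z)(\bar x).
\]

\begin{proposition}\label{slice}
The group $H$ preserves $N$, and the maps $c,\zeta_\ell:N\to\mathrm{End}(V)$ are equivariant. For each sufficiently small ball $B\subset N$ about $0$, there are a saturated neighborhood $U$ of $\ell$ and an isomorphism
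\[
\Gamma_b(U,E)\to C^\infty(B,V)^H,\qquad u\mapsto\tilde u,
\]
that preserves gradings, $L^2$ norms and compactness of supports. It carries $D_b$ and $Z$ to operators $\sum_j\alpha_j(y)\partial_j+\beta(y)$ and $z(y)$ with smooth coefficients, where
\[
\alpha_j(0)=c_j,\qquad z(y)=\zeta_\ell(y)+O(|y|^2),\qquad |z(y)v|\geq\delta|y||v|.
\]
\end{proposition}

\begin{proof}
The horizontal field on $P$ with $\vartheta=\xi$ is foliate, so it descends to $W$. Its value at $w$, taken modulo the tangent space of the orbit, depends $H$-equivariantly on $\xi\in\mathbb R^q\cong Q_{\bar x}$. This linear map is onto, and its kernel is $Q_{\bar x}\cap T_{\bar x}\ell$ because $\pi^{-1}(\ell)=\varpi^{-1}(wG)$. So $N$ is $H$-invariant and is identified with the normal space to the orbit. The tensor $c$ is parallel, so it descends to $W$, and its value at $w$ is $H$-invariant.

By (C), we may regard $B$ as a slice at $w$. Then $\varpi^{-1}(B)$ is a principal $H$-bundle over a saturated neighborhood $U$ of $\ell$. Restriction to $B$ identifies $u\in\Gamma_b(U,E)$ with a function $f\in C^\infty(B,V)^H$, and $Z$ with an equivariant function $z$ on $B$. The volume of $U$ and the Haar measure of $H$ define a smooth measure on $\varpi^{-1}(B)$. Its image under the proper submersion $\varpi$ is $\rho\,dy$, with $\rho$ smooth, positive and invariant. We set $\tilde u=\sqrt\rho\,f$, so that $\|\tilde u\|=\|u\|$.

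Choose a local section $\sigma$ of $\varpi^{-1}(B)\to U$ with $\sigma(\bar x)=p$, and put $y=\varpi\circ\sigma$. At $\bar x$, the differential $dy$ vanishes on $T_{\bar x}\ell$ and is the identity on $N$. In the frame $\sigma$ we have $u=f\circ y$ and $Z=z\circ y$. By the chain rule,
\[
D_bu=\sum_jc(dy_j|_Q)\,(\partial_jf)\circ y+(\text{a smooth matrix})\,f\circ y.
\]
Now restrict to a small disk through $\bar x$ tangent to $N$. On it $y$ is a coordinate system, and $|y|$ is comparable to the distance from $\ell$. After shrinking $B$, this gives the stated forms of $D_b$ and $Z$; the factor $\sqrt\rho$ affects only $\beta$. Finally, $\zeta_\ell$ is equivariant because it is the derivative of $z$ at $0$.
\end{proof}

\begin{remark}
In \cite{PR} only the frames of $Q$ are used, with an isotropy group $H_{\bar x}$ and a space $E'_{\bar x}$ of basic sections over a lifted leaf closure. Let $H_1\subset H$ be the subgroup acting trivially on $Q_{\bar x}$. Then $\varpi^{-1}(w)$ is a principal $H_1$-bundle over that leaf closure, so $H_{\bar x}=H/H_1$ and $E'_{\bar x}=V^{H_1}$. Invariant functions on $N$ take values in $V^{H_1}$, which $c$ and $\zeta_\ell$ preserve. Hence everything below may be read with either $(H,V)$ or $(H_{\bar x},E'_{\bar x})$.
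\end{remark}

\section{Localization and the index formula}\label{locSection}

\subsection{The model operator}

Let a compact group $H$ act orthogonally on $N=\mathbb R^m$. By a \textbf{module} we mean a finite-dimensional graded unitary representation $V$ of $H$ with an equivariant Clifford action $c$ of $N$ by odd skew-Hermitian maps. Put $D_0=\sum_jc_j\partial_j$.

\begin{definition}
A \textbf{potential} on $V$ is a continuous equivariant map $\zeta$ from $N$ to the odd Hermitian endomorphisms of $V$ that is positively homogeneous of degree one, is invertible away from $0$, and satisfies
\begin{equation}\label{cross}
|2\RE\langle D_0f,\zeta f\rangle|\leq C\|f\|^2\qquad\text{for all }f\in C_c^\infty(N,V)^H.
\end{equation}
Its \textbf{model operator} is $K=D_0+\zeta$, acting in $L^2(N,V)^H$.
\end{definition}

If $\zeta$ is Lipschitz and anticommutes with every $c_j$, then (\ref{cross}) is automatic, because $D_0\zeta+\zeta D_0=\sum_jc_j(\partial_j\zeta)$.

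\begin{lemma}\label{model}
Let $\mathcal D$ be the space of invariant $f$ with $f$, $df$ and $|y|f$ in $L^2$. An element $f\in L^2(N,V)^H$ lies in $\mathcal D$ as soon as the distribution $Kf$ lies in $L^2$. On the domain $\mathcal D$, the operator $K$ is self-adjoint with compact resolvent.
\end{lemma}

\begin{proof}
Since $\|D_0f\|=\|df\|$, condition (\ref{cross}) gives
\[
\|df\|^2+\delta\,\big\||y|f\big\|^2\leq\|Kf\|^2+C\|f\|^2
\]
for invariant test functions. These are dense in $\mathcal D$, by radial cutoffs and mollifiers, so the estimate holds on $\mathcal D$ and $K$ is symmetric there. Suppose that $f,Kf\in L^2$. Let $\chi_n=\chi(y/n)$, where $\chi$ is a radial cutoff equal to $1$ near $0$. Then $K(\chi_nf)=\chi_nKf+c(d\chi_n)f$ is bounded in $L^2$. In particular $D_0(\chi_nf)\in L^2$, so $\chi_nf\in\mathcal D$. The estimate and Fatou's lemma give $f\in\mathcal D$.

If $f$ is in the domain of $K^\ast$, then averaging test functions over $H$ shows that $Kf=K^\ast f$ as distributions, so $f\in\mathcal D$. Thus $K$ is self-adjoint. The inclusion $\mathcal D\subset L^2$ is compact by Rellich's lemma and the weight $|y|$.
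\end{proof}

\subsection{Localization}

For each critical leaf closure $\ell$, choose $B$ and $U$ as in Proposition \ref{slice}, with the sets $U$ disjoint. Define $R_t:L^2_b\to L^2(N,V)^H$ by
\[
(R_tu)(y)=t^{-m/2}\,\tilde u(y/t)\ \text{ on }tB,\qquad R_tu=0\ \text{ elsewhere}.
\]
Then $\|R_tu\|=\|u\|_{L^2(U)}$, and $R_tR_t^\ast$ is multiplication by the indicator function of $tB$. On $tB$ we have
\begin{equation}\label{rescale}
R_tD_tu=K_tR_tu,\qquad K_t=\sum_j\alpha_j(y/t)\partial_j+t^{-1}\beta(y/t)+t\,z(y/t).
\end{equation}
By density, this holds in the sense of distributions for all $u$ in the domain of $D_b$. As $t\to\infty$, the coefficients of $K_t$ converge, smoothly on compact sets, to those of
\[
K_\ell=D_0+\zeta_\ell .
\]

The linearization $\zeta_\ell$ is a potential. Indeed, it is invertible away from $0$ by Proposition \ref{slice}. If $f$ is an invariant test function and $t$ is large, then $u=R_t^\ast f$ is a smooth basic section with $\|u\|=\|f\|$, and
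\[
\langle D_bu,Zu\rangle=\langle t^{-1}D_bu,tZu\rangle\longrightarrow\langle D_0f,\zeta_\ell f\rangle .
\]
So (\ref{cross}) follows from the properness of $Z$.

\begin{theorem}\label{localization}
For every proper perturbation, $\ind_b(D_b)=\sum_\ell\ind K_\ell$.
\end{theorem}

\begin{proof}
Let $K=\bigoplus_\ell K_\ell$, and collect the maps $R_t$ into a single map. Let $\Pi$ be the orthogonal projection onto the finite-dimensional space $\ker K$. On $L^2_b\oplus\ker K$, with the grading of $\ker K$ reversed, consider the odd self-adjoint operator
\[
T_t(u,v)=(D_tu+R_t^\ast v,\ \Pi R_tu).
\]
It is a bounded perturbation of $t^{-1}D_b\oplus0$, so $\ind T_t=\ind_b(D_b)-\ind K$. It therefore suffices to show that $T_t$ is injective for some $t$.

Suppose not. Along a sequence $t\to\infty$, choose $(u_t,v_t)\in\ker T_t$ with $\|u_t\|^2+\|v_t\|^2=1$, and put $f_t=R_tu_t$. Since $\|D_tu_t\|\leq1$, estimate (\ref{global}) gives $\|Zu_t\|\leq C/t$. Now $Z$ is bounded below outside the sets $U$, and $|z(y)v|\geq\delta|y||v|$ inside them. Hence
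\[
\|u_t\|^2-\|f_t\|^2\to0,\qquad \big\||y|f_t\big\|\leq C.
\]
By (\ref{rescale}), $K_tf_t=-v_t$ on $tB$. On any fixed ball the coefficients of $K_t$ converge to those of an elliptic operator, so the interior elliptic estimate bounds $df_t$ in $L^2$ on every ball. By Rellich's lemma and the bound on $|y|f_t$, a subsequence of $(f_t,v_t)$ converges in $L^2$ to a pair $(f,v)$. In the limit,
\[
\|f\|^2+\|v\|^2=1,\qquad Kf=-v,\qquad v\in\ker K,\qquad \Pi f=0.
\]
By Lemma \ref{model}, $f$ is in the domain of $K$, so $\|v\|^2=-\langle Kf,v\rangle=-\langle f,Kv\rangle=0$. Then $f\in\ker K$, so $f=\Pi f=0$. This is a contradiction.
\end{proof}

\subsection{Clifford forms}

We first make precise the stable homotopy of \cite[Section 4.2]{PR}. A potential is \textbf{trivial} if it equals $|y|\tau$, where $\tau$ is constant and anticommutes with every $c_j$. A \textbf{homotopy} is a path of potentials on a fixed module that is continuous in the supremum norm on the unit sphere. \textbf{Stable homotopy} is the equivalence relation generated by isomorphisms, homotopies, and direct sums with trivial potentials.

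\begin{definition}
A potential $\sum_jy_jZ_j$ is \textbf{of Clifford form} if each $Z_j$ anticommutes with every $c_k$, and with $Z_k$ for $k\neq j$. A \textbf{Clifford form of $Z$ at $\ell$} is such a potential that is stably homotopic to $\zeta_\ell$.
\end{definition}

In \cite{PR} the squares $Z_j^2$ are also normalized; we do not need this.

\begin{lemma}\label{homotopy}
Stably homotopic potentials have model operators of equal index.
\end{lemma}

\begin{proof}
A homotopy gives a norm-continuous path of Fredholm operators $\mathcal D^+\to(L^2)^-$, and the index is additive. For a trivial potential and $s\geq0$, we have $\|(K+s\tau)f\|^2\geq s^2\|\tau f\|^2-C\|f\|^2$, because $\tau$ anticommutes with $D_0$. So $K+s\tau$ is injective for large $s$, and $\ind K=0$.
\end{proof}

\begin{lemma}\label{Gaussian}
Let $\sum_jy_jZ_j$ be of Clifford form, and put $L_j=c_jZ_j$. Then
\[
F=\bigcap_j\bigoplus_{\lambda<0}E_\lambda(L_j)
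\]
is a graded $H$-invariant subspace of $V$, and $f\mapsto f(0)$ is an isomorphism of graded spaces from $\ker K$ onto $F^H$.
\end{lemma}

\begin{proof}
The anticommutation relations show that the $L_j$ are even, Hermitian and invertible, and that they commute. They also show that $K$ is the sum of the mutually anticommuting symmetric operators $c_j\partial_j+y_jZ_j=c_j(\partial_j-y_jL_j)$. Ignore the group for the moment, that is, apply Lemma \ref{model} with the trivial group. On $\mathcal D$,
\[
\|Kf\|^2=\sum_j\|(\partial_j-y_jL_j)f\|^2 .
\]
So the kernel consists of the square integrable functions among $\exp\big(\frac12\sum_jy_j^2L_j\big)v$ with $v\in V$, and these are the ones with $v\in F$. The group $H$ preserves this kernel, and evaluation at $0$ is even and equivariant. Now take invariants.
\end{proof}

The next proposition supplies Clifford forms. It plays no part in computing the index from a given one.

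\begin{proposition}\label{existence}
A linear potential $\zeta$ that anticommutes with every $c_j$ is stably homotopic to a potential of Clifford form.
\end{proposition}

\begin{proof}
We may assume that $m>0$. On the graded tensor product $V\otimes\Lambda N_{\mathbb C}$, let $a(v)=v\wedge-\,v\lrcorner$ and $b(v)=v\wedge+\,v\lrcorner$. Operators from two different families among $a,b,c,\zeta$ anticommute. For $x\in N$ and $0\leq\theta\leq\pi/2$, define an operator on all of $L^2(N,V\otimes\Lambda N_{\mathbb C})$, in the variable $y$, by
\[
A_\theta(x)=\sum_ja(e_j)\partial_j+b(y\cos\theta+x\sin\theta)+\zeta(x\cos\theta-y\sin\theta).
\]
It is odd, it anticommutes with $c$, and it depends equivariantly on $x$. Write $A_\theta(x)=A_\theta+\eta_\theta(x)$, where $\eta_\theta(x)=\sin\theta\,b(x)+\cos\theta\,\zeta(x)$. By Lemma \ref{model}, with the trivial group and the Clifford action $a$, the operators $A_\theta$ are self-adjoint on a common domain and have compact resolvents. These resolvents are norm-continuous in $\theta$. Squaring gives $A_\theta(x)^2\geq\delta|x|^2-C$, uniformly in $\theta$. Fix a sphere $|x|=r$ on which $A_\theta(x)^2\geq1$, and let $\mu>0$ bound $\|\eta_\theta(x)\|$ there. We specify potentials by their values on this sphere.

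For $\lambda\geq\mu+3\mu^2$, let $V_{\theta,\lambda}$ be the spectral subspace on which $A_\theta^2\leq\lambda^2$. It is a module for $H$ and $c$. With respect to it and its orthogonal complement,
\[
A_\theta(x)=\begin{pmatrix}\zeta_{\theta,\lambda}(x)&X^\ast\\X&Y\end{pmatrix},\qquad\|X\|\leq\mu,\quad\|Y^{-1}\|\leq\frac1{\lambda-\mu},
\]
so that $\|X^\ast Y^{-1}X\|\leq\frac13$. Applying $A_\theta(x)$ to $(v,-Y^{-1}Xv)$ shows that the Schur complement $\zeta_{\theta,\lambda}(x)-X^\ast Y^{-1}X$ is bounded below by $1$. Hence $\zeta_{\theta,\lambda}(x)$ is bounded below by $\frac23$, and it defines a potential on $V_{\theta,\lambda}$.

Its stable homotopy class does not depend on $\lambda$. Indeed, for $\lambda'>\lambda$, write $\zeta_{\theta,\lambda'}$ in blocks with respect to $V_{\theta,\lambda}$ and its complement in $V_{\theta,\lambda'}$. Multiply $\eta_\theta(x)$ by $s\in[0,1]$ in all blocks except the upper left one. The Schur complement stays within $\frac13$ of $\zeta_{\theta,\lambda}$, so this is a homotopy. At $s=0$ it is the direct sum of $\zeta_{\theta,\lambda}$ and a constant, hence trivial, potential.

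The class does not depend on $\theta$ either. Given $\theta_0$, choose $\lambda^2$ outside the spectrum of $A_{\theta_0}^2$. Near $\theta_0$ the projections onto $V_{\theta,\lambda}$ vary continuously, and the unitary parts of their restrictions to $V_{\theta_0,\lambda}$ are isomorphisms of modules. They turn $\zeta_{\theta,\lambda}$ into a homotopy.

At $\theta=0$ and $\theta=\pi/2$, the map $\eta_\theta(x)$ anticommutes with $A_\theta$. It therefore preserves $\ker A_\theta$ and its complement in $V_{\theta,\lambda}$. On that complement $(A_\theta+s\eta_\theta(x))^2\geq A_\theta^2>0$, so that summand is homotopic to a trivial potential. Thus $\zeta$ acting on $\ker A_0$ is stably homotopic to $b$ acting on $\ker A_{\pi/2}$. The latter is of Clifford form. By Lemma \ref{Gaussian} for the trivial group, $\ker A_0=e^{-|y|^2/2}\,V\otimes\Lambda^0$, so the former is isomorphic to $\zeta$ acting on $V$.
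\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{Main}
Let $Z$ be a proper perturbation of the basic Dirac operator $D_b$. Then
\[
\ind_b(D_b)=\sum_\ell\ind(Z,\ell),\qquad\text{where }\ind(Z,\ell)=\ind K_\ell .
\]
If $\sum_jy_jZ_j$ is any Clifford form of $Z$ at $\ell$, and $L_j^\pm$ are the restrictions of $c_jZ_j$ to the even and odd subspaces, then
\[
\ind(Z,\ell)=\dim\Big[\bigcap_j\bigoplus_{\lambda<0}E_\lambda(L_j^+)\Big]^{H}-\dim\Big[\bigcap_j\bigoplus_{\lambda<0}E_\lambda(L_j^-)\Big]^{H}.
\]
A Clifford form exists whenever $\zeta_\ell$ anticommutes with Clifford multiplication by the vectors normal to $\ell$ at $\bar x$.
\end{theorem}

\begin{proof}
The first statement is Theorem \ref{localization}. The second follows from Lemmas \ref{homotopy} and \ref{Gaussian}, and the third is Proposition \ref{existence}.
\end{proof}

\section{Examples}\label{exSection}

Both examples are suspensions of an isometry that generates a dense subgroup of a torus, so the basic sections are the torus-invariant sections on the fiber. In both, $Z=ic(X)$ for a Killing field $X$ of the torus with isolated zeros. Then $D_bZ+ZD_b$ equals $-2i\nabla_X$ plus a bundle map, and $\nabla_X$ acts on invariant sections as a bundle map. So $Z$ is proper.

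The model can be solved directly; compare \cite{At2}. At a zero of $X$, choose orthonormal coordinates $z_k=y_{2k-1}+iy_{2k}$ in which $X$ rotates $z_k$ with speed $a_k>0$. The matrices $L_j=c_j\nabla_{e_j}Z$ of the undeformed linearization are $L_{2k-1}=L_{2k}=ia_kc_{2k-1}c_{2k}$. The operator $K_\ell$ is a sum of anticommuting operators, one for each $k$. On the negative and positive eigenspaces of $L_{2k}$, the $k$th of these equals
\[
c_{2k-1}(2\partial_{z_k}+a_k\bar z_k)\qquad\text{and}\qquad c_{2k-1}(2\partial_{\bar z_k}-a_kz_k),
\]
respectively. The second has no nonzero $L^2$ solutions. So $\ker K_\ell$ consists of the invariant functions $g(\bar z)\exp(-\frac12\sum_ka_k|z_k|^2)$, with $g$ entire and valued in the joint negative eigenspace $F$ of the $L_j$. Invariance under the flow of $X$ forces $g$ to be a polynomial, and therefore
\begin{equation}\label{Killing}
\ker K_\ell\cong\big(\mathbb C[\bar z]\otimes F\big)^H .
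\end{equation}

\begin{example}\label{sphereExample}
Suspend an irrational rotation of $\mathbb{CP}^1$. Let $X$ generate the rotations $z\mapsto e^{it}z$, and let $E=\Lambda^{0,\ast}\otimes T^{1,0}$, with $D_b=\sqrt2(\bar\partial+\bar\partial^\ast)$. The holomorphic vector fields are spanned by $\partial_z$, $z\partial_z$ and $z^2\partial_z$, and $H^1(\mathbb{CP}^1,T^{1,0})=0$. Only $z\partial_z$ is invariant, so $\ind_b(D_b)=1$.

Theorem \ref{Main} confirms this. At $z=0$, the space $F$ is spanned by $d\bar z\otimes\partial_z$, and (\ref{Killing}) is zero. At the other pole, the coordinate in (\ref{Killing}) is $\bar w$, where $w=1/z$. There $F$ is spanned by $\partial_w$, and (\ref{Killing}) is spanned by the even element $w\partial_w$.

On the other hand, the circle $H$ fixes no nonzero vector in the fiber of $E$ at either pole. So (\ref{introFormula}), read with the undeformed $L_j$, would give $0$. Nor does $Z$ have a Clifford form. To see this, let $\varepsilon$ be the grading operator. The number $\operatorname{tr}(\varepsilon c_1c_2)$ vanishes on any module with an invertible odd map that anticommutes with $c_1$ and $c_2$, since conjugation by that map reverses its sign. It is therefore invariant under stable homotopy and zero for Clifford forms. Here $\varepsilon=\pm ic_1c_2$, so it is not zero.
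\end{example}

\begin{example}
Consider the transverse signature operator on the suspension of $\mathbb{CP}^2$ in \cite[Example 5.3]{PR}. The same argument with $\operatorname{tr}(\varepsilon c_1c_2c_3c_4)$ shows that $Z$ has no Clifford form. Here $F$ is the product over $k=1,2$ of the spans of $1-i\,dy_{2k-1}\wedge dy_{2k}$ and $d\bar z_k$. All the $\bar z_k$ and $d\bar z_k$ have weights of the same sign under $X$. Hence only constant polynomials occur in (\ref{Killing}), and $\ker K_\ell\cong F^H$. This justifies the use of the undeformed $L_j$ in that example, where the three local terms $1$, $-1$, $1$ add up to the signature of $\mathbb{CP}^2$.
\end{example}

\end{document}
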